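\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\tU}{\tilde U}

\begin{document}

\title{On confinement and singularity formation\\ for the stably stratified inviscid primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compactly supported disturbances of a stably stratified fluid at rest, governed by the two-dimensional inviscid primitive equations. For generic stratification, we show that a smooth solution can exist for all time only if the disturbance never leaves the interval it occupies initially. Our hypothesis on the stratification is also necessary for this. We deduce that every nontrivial disturbance breaks down in finite or infinite time. The life-span is finite for generic data of any size, and for an explicit open set containing arbitrarily small data. The proof rests on a Carleman estimate involving half powers of the material derivative, with a cancellation resembling one found by Choi and Jeong for the Euler--Riesz system.
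\end{abstract}

\section{Introduction}

\subsection{Derivation of the system}

Dropping the vertical acceleration from the Euler--Boussinesq equations gives the \emph{inviscid primitive equations}
\begin{equation}\label{PE}
\left\{
\begin{aligned}
&u_t+uu_x+wu_z+p_x=0, && p_z=b,\\
&b_t+ub_x+wb_z=0, && u_x+w_z=0,
\end{aligned}\right.
\end{equation}
which we pose in the strip $(x,z)\in\R\times(0,1)$. Here $(u,w)$ is the velocity, $b$ the buoyancy and $p$ the pressure. We fix a smooth function $B$ on $[0,1]$ with $N^2:=B'>0$, and call $(u,b)=(0,B(z))$ the \emph{state of rest}. The side conditions are
\begin{equation}\label{BC}
w=0,\quad b=B\quad\text{on }z=0,1,\qquad \int_0^1u\,dz=0.
\end{equation}
The condition on $b$ is transported by the flow. The last condition only fixes the frame, since $\int u\,dz$ does not depend on $x$.

By a \emph{solution} we mean a $C^\infty$ solution of \eqref{PE}--\eqref{BC} on $[0,T)\times\R\times[0,1]$. It is \emph{global} if $T=\infty$. We write $\mathcal D_R$ for the complete metric space of smooth data $(u_0,b_0)$ that are compatible with \eqref{BC} and at rest for $|x|\ge R$.

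On any set of $(t,x)$ where $b_z>0$ for all $z$, we may use isopycnal coordinates. Define $\eta$ by $b(t,x,r+\eta(t,x,r))=B(r)$, and put
\[
h=1+\eta_r,\qquad v=u(t,x,r+\eta),\qquad m=\int_0^r hv\,dr'.
\]
With $\psi=p(t,x,r+\eta)-B\eta-\int_0^rB$, the system becomes
\begin{equation}\label{iso1}
h_t+(hv)_x=0,\qquad v_t+vv_x+\psi_x=0,\qquad \psi_r=-N^2\eta .
\end{equation}
Eliminating $\psi$ gives the equivalent form
\begin{equation}\label{iso2}
\eta_t+m_x=0,\qquad \pa_r(v_t+vv_x)-N^2\eta_x=0,\qquad \eta=m=0\ \text{ at } r=0,1.
\end{equation}
System \eqref{iso1} is a pressureless gas with a repulsive nonlocal force. It resembles the Euler--Riesz system of \cite{CJ}, except that the potential operator acts in $r$ and not in $x$.

\subsection{Main results}

The primitive equations are locally well-posed for analytic data \cite{KTVZ}. In Sobolev spaces they are ill-posed near certain shear flows \cite{Ren,HKN}. These include stratified flows whose Richardson number $b_z/u_z^2$ falls below $1/4$ \cite{BCE}.

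Finite-time blow-up was proved by Cao, Ibrahim, Nakanishi and Titi \cite{CINT} and by Wong \cite{Wong}. It was extended to rotating fluids in \cite{ILT}, and refined in \cite{CIL,ILQT,CIQ}. To our knowledge, all these results use a closed system on a vertical axis of symmetry. That reduction needs the buoyancy to be constant along the axis, so it excludes $b_z>0$. Bianchini and Duch\^ene \cite[Introduction]{BD} point out that no blow-up theorem is known for stably stratified flows. This is the problem we address.

Linear waves on the state of rest travel with speeds $\pm c_j$, where $c_1>c_2>\dots\to0$ and
\[
c_j^2e_j''+N^2e_j=0,\qquad e_j(0)=e_j(1)=0,\qquad \int_0^1N^2e_j^2\,dr=1 .
\]
Each mode $n$ generates a curve of nonlinear states $S_n(\alpha)$, with an analytic speed $\sigma_n(\alpha)$ satisfying $\sigma_n(0)=c_n$ (Lemma \ref{lem:simple}). We call the mode \emph{nondegenerate} if $\sigma_n$ is not constant. A sufficient condition is $\int_0^1(e_n')^3\,dr\neq0$.

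\begin{maintheorem}[Confinement]\label{main1}
The following alternative holds.
\begin{enumerate}
\item If all modes are nondegenerate, then every global solution with data in $\mathcal D_R$ is at rest in $\{|x|\ge R\}$ for all time.
\item If some mode is degenerate, then there are arbitrarily small, compactly supported, smooth travelling waves with nonzero speed.
\end{enumerate}
The first case occurs for a residual set of profiles $N^2$. The second occurs when $N^2$ is constant.
\end{maintheorem}

Thus, in the first case, any solution whose support spreads must become singular. For data with $\pa_zb_0>0$, define
\begin{equation}\label{Gamma}
E=\frac12\iint\big(h_0v_0^2+N^2\eta_0^2\big)\,dr\,dx,\qquad
\Gamma(r)=\iint(\mathbf 1_{r'>r}-r')N^2(r')\,\eta_0(x,r')\,dr'dx .
\end{equation}

\begin{maintheorem}[Singularity formation]\label{main2}
Consider data in $\mathcal D_R$.
\begin{enumerate}
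\item (generic data) Suppose that the first mode is nondegenerate, as is the case whenever $N^2$ is monotone and not constant. Then a residual set of data admits no global solution.
\item (explicit criterion) Suppose that all modes are nondegenerate and $\pa_zb_0>0$. If $\Gamma(0)>2E$ or $\Gamma(1)>2E$, there is no global solution. If $\Gamma(r)>2E$ for some $r$, there is no global solution with $b_z>0$.
\item (all data) Suppose that all modes are nondegenerate. Then the state of rest is the only global solution with $\sup_t\nrm{(u,b)(t)}_{C^2}<\infty$.
\item (shocks) Suppose that some mode is nondegenerate. Then there are arbitrarily small data whose unique solution exists up to a time $T_*<\infty$, at which $w$, $u_x$ and $b_x$ blow up. Until then, $b_z$ stays bounded below and the Richardson number stays as large as we wish.
\end{enumerate}
\end{maintheorem}

The precise statements are Theorems \ref{thm:conf} and \ref{thm:gen}--\ref{thm:shock}. Parts 1--3 require no smallness, no symmetry and no bound on the Richardson number.

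Note that $\Gamma$ is linear in $\eta_0$ and has mean zero, while $E$ is quadratic. Hence $\max\Gamma>2E$ for $(\eta_0,m_0)=\delta(\eta_1,m_1)$ and all small $\delta>0$, unless $\int\eta_1\,dx$ vanishes for every $r$.

The simple waves behind part 4 are known in the fluid mechanics literature; see \cite{Chu,OH}. What we add there is a rigorous construction and uniqueness among all smooth solutions. The main new results are Theorem \ref{main1} and parts 1--3. They apply to every solution that exists. We do not prove local existence for arbitrary data in $\mathcal D_R$.

\subsection{Ideas of the proof}

\noindent\textbf{Unique continuation} (Proposition \ref{prop:UC}). Linearize \eqref{iso1} around a flow with velocity $U$. The time derivative of the natural energy contains $\iint U_r\eta\psi_x$, which loses a derivative. Choi and Jeong \cite{CJ} met a similar loss in the Euler--Riesz system. They removed it by measuring density and velocity in norms offset by a fractional power. The top-order terms then cancel, and the commutator of that power with the transport is harmless.

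We also use fractional powers, here of $\Lambda$, the material derivative shifted by a large Carleman parameter $\gamma$. For a potential $\zeta$ of the disturbance, we measure $|\Lambda|^{1/2}\zeta_r$ and $|\Lambda|^{-1/2}\zeta_x$, and we test the equation with $\Lambda|\Lambda|^{-1}\zeta$. The commutator of $\Lambda|\Lambda|^{-1}$ with $\pa_r$ carries a factor $\gamma|\Lambda|^{-2}$, which is exactly what is needed to absorb the shear. For steady shear flows, this multiplier is Howard's half-power substitution \cite{How} in the theorem of Miles \cite{Mil}. A related fractional symmetrization appears in \cite{BCD}. Finitely many fast modes remain, and we treat them by diagonalization, as in Calder\'on's theorem \cite{Cal}.

\medskip
\noindent\textbf{Confinement} (Theorem \ref{thm:conf}). For finite hyperbolic systems, a region adjacent to a constant state is a simple wave \cite{Lax}, and nonlinear waves break \cite{John}. The Carleman estimate lets us prove the first fact for \eqref{iso2}, although a sheared state has continuous spectrum and no basis of eigenvectors. A nontrivial simple wave at the front either compresses or spreads. Compression destroys smoothness, and spreading needs infinite energy. So a global solution has no front of speed $c_1$, then none of speed $c_2$, and so on.

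\medskip
\noindent\textbf{Singularity formation} (Theorems \ref{thm:gen}--\ref{thm:shock}). We use a weighted momentum, as in \cite{Sid,CJ}, but on a single isopycnal. It satisfies a Riccati inequality whose coefficient depends on the length of the support. Confinement makes this coefficient constant, so even small data blow up.

\subsection{Organization of the paper}

Section \ref{sec:lin} treats the linearized system and simple waves. Section \ref{sec:UC} proves unique continuation. Theorem \ref{main1} is proved in Section \ref{sec:conf}, and Theorem \ref{main2} in Section \ref{sec:sing}.

\section{Linear analysis and simple waves}\label{sec:lin}

Take two pairs $(\eta,m)$ vanishing at $r=0,1$. Let $V=(\dot\eta,\dot m)$ be their difference, and let $H$ and $U$ be the averages of the two values of $h$ and of $v$. Since $hv$ and $v^2$ are quadratic, we have exactly
\begin{equation}\label{lin}
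\dot\eta_t+\dot m_x=F,\qquad
\pa_r\big(\dot v_t+(U\dot v)_x\big)-N^2\dot\eta_x=G,\qquad
\dot v=\frac{\dot m_r-U\dot\eta_r}{H},
\end{equation}
where $F$ and $G$ are the differences of the residuals in \eqref{iso2}. Throughout, $V$ and $F$ vanish at $r=0,1$. We call $\nrm{H-1}_{C^1[0,1]}+\nrm{U}_{C^1[0,1]}$ the \emph{size} of $(H,U)$.

The characteristic speeds of \eqref{lin} solve
\begin{equation}\label{TG}
\big(H^{-1}(c-U)^2e_r\big)_r+N^2e=0,\qquad e(0)=e(1)=0 .
\end{equation}
At rest they are the numbers $c_j$, $j\in\mathbb Z\setminus\{0\}$, where $c_{-j}=-c_j$ and $e_{-j}=e_j$. Write \eqref{TG} as
\[
e_r=\frac{Hq}{(c-U)^2},\qquad q_r=-N^2e,
\]
and shoot from $r=0$. Sturm--Liouville eigenvalues are simple. Hence, for each fixed $j$, the implicit function theorem continues $(c_j,e_j)$ to an analytic map $(H,U)\mapsto(c,e)\in\R\times C^2$ for small size. If $H$ and $U$ are smooth in $(t,x,r)$, so are $c$ and $e$. With $f=(c-U)e_r/H$, define
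\[
Z_j=\int_0^1(\dot v\,e_r+\dot\eta_rf)\,dr .
\]

\begin{lemma}\label{lem:modes}
There is a smooth $k_j(t,x,r)$, depending only on $(H,U)$, such that
\begin{equation}\label{Zeq}
\pa_tZ_j+\pa_x(cZ_j)=\int_0^1(F_rf-Ge)\,dr+\int_0^1k_j\cdot V\,dr .
\end{equation}
Moreover,
\begin{equation}\label{Z0}
Z_j=c_j^{-2}\int_0^1N^2(\dot m+c_j\dot\eta)e_j\,dr+\int_0^1\tilde k_j\cdot V\,dr ,
\end{equation}
where $|\tilde k_j|$ is at most a constant, depending on $j$ and $N$, times the size.
\end{lemma}

\begin{proof}
Multiply the $r$-derivative of the first equation in \eqref{lin} by $f$, multiply the second by $-e$, and integrate in $r$. The resulting flux is
\[
\int_0^1\big(U\dot ve_r+N^2\dot\eta e+(U\dot\eta_r+H\dot v)f\big)\,dr .
\]
It equals $cZ_j$, because $N^2e=-((c-U)f)_r$. In the remaining terms, $\pa_t$ and $\pa_x$ fall on the coefficients. We remove the $r$-derivatives from $V$ by parts, which gives \eqref{Zeq}. The same integration by parts gives \eqref{Z0}.
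\end{proof}

\begin{lemma}[Simple waves]\label{lem:simple}
For each $n\ge1$ there is a smooth curve of states $S_n(\alpha)$, defined for small $|\alpha|$, with $S_n(0)$ the state of rest. There is also an analytic function $\sigma_n(\alpha)$ with $\sigma_n(0)=c_n$. For any smooth $\alpha(t,x)$, the residual of $S_n(\alpha)$ in \eqref{iso2} is
\begin{equation}\label{res}
\big(\alpha_t+\sigma_n(\alpha)\alpha_x\big)\,(\pa_\alpha\eta,\ \pa_r\pa_\alpha v).
\end{equation}
Furthermore, $\sigma_n'(0)=\frac32c_n\int(e_n')^3/\int(e_n')^2$.
\end{lemma}

\begin{proof}
Let $(c,e)$ be the $n$-th eigenpair of \eqref{TG} with $(H,U)=(h,v)$. Solve the analytic ordinary differential equation
\[
\pa_\alpha h=e_r,\qquad \pa_\alpha v=(c-v)e_r/h,\qquad (h,v)|_{\alpha=0}=(1,0)
\]
in $C^1\times C^1$, and put $\sigma_n=c$. Then $\pa_\alpha\eta=e$ and $\pa_\alpha m=ce$, so the boundary conditions hold. Formula \eqref{res} follows from \eqref{TG}.

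For fixed $r$, the equation reads $\pa_\alpha h=hq/(c-v)^2$, $\pa_\alpha v=q/(c-v)$. Here $q$ has two more $r$-derivatives than $(h,v)$. By induction, the curve is smooth in $r$.

Finally, differentiate the identity $\int h^{-1}(c-v)^2e_r^2=\int N^2e^2$ at $\alpha=0$. The terms containing $\pa_\alpha e$ cancel by \eqref{TG}, and the formula for $\sigma_n'(0)$ results. It is the classical coefficient of Benney \cite{Ben}.
\end{proof}

We say that a solution is an \emph{$n$-wave} on an open set if it equals $S_n(\alpha(t,x))$ there. By \eqref{res}, $\alpha$ is then constant on straight lines of speed $\sigma_n(\alpha)$.

\begin{lemma}\label{lem:generic}
If $N^2$ is monotone and not constant, the first mode is nondegenerate. For a residual set of smooth positive $N^2$, all modes are nondegenerate.
\end{lemma}

\begin{proof}
Two integrations by parts give
\[
\int_0^1(e_n')^3\,dr=-\frac2{3c_n^2}\int_0^1(N^2)'e_n^3\,dr .
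\]
Since $e_1$ has one sign, the first claim follows.

For $N^2=(1+r)^{-2}$, put $\rho=\log(1+r)$. Then $e_n$ is proportional to $e^{\rho/2}\sin(n\pi\rho/\log2)$. The last integral is therefore a nonzero multiple of
\[
\int_0^{\log2}e^{-\rho/2}\sin^3(n\pi\rho/\log 2)\,d\rho .
\]
This is an alternating sum of strictly decreasing terms, so it is not zero. Along the segment joining any profile to this one, $\int(e_n')^3$ is analytic in the parameter. Hence, for each $n$, it is nonzero on an open dense set of profiles.
\end{proof}

\section{Unique continuation}\label{sec:UC}

Let $n\ge0$, and let $I\subset\R$ be a compact interval such that
\begin{equation}\label{nonchar}
\beta c_j\ne1\qquad\text{for all }\beta\in I\text{ and all }j\in\mathbb Z\setminus\{0,n\}.
\end{equation}
If $n\ge1$, we allow the $n$-th mode to be characteristic, but assume that $Z_n\equiv0$. If $n=0$, no mode is exempted and nothing is assumed.

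\begin{proposition}\label{prop:UC}
There is $\e>0$, depending only on $N$, $n$ and $I$, with the following property. Let $V$ be a smooth solution of \eqref{lin} near a point $P\in\R^2$, at which $(H,U)$ has size less than $\e$. Assume that
\[
(F,G)=(F^0,G^0)\int_0^1k\cdot V\,dr
\]
for smooth functions $F^0,G^0,k$ of $(t,x,r)$, and that $Z_n\equiv0$ if $n\ge1$. Let $s^0(t,x)$ be smooth, with $s^0(P)=0$ and $ds^0(P)=dt-\beta\,dx$ for some $\beta\in I$.

If $V=0$ on $\{s^0<0\}$ near $P$, then $V=0$ near $P$.
\end{proposition}

We first prove a weighted estimate in a global setting. Suppose that $(H-1,U)$ is compactly supported in $(t,x)$ and has size at most $\e$ everywhere. Suppose also that $s-(t-\beta x)$ is smooth and compactly supported, with gradient at most $\e$. We use $(s,y)=(s,x)$ as coordinates, and write $\ip\cdot\cdot$ and $\nrm\cdot$ for the real inner product and the norm of $L^2(ds\,dy\,dr)$.

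In this section, $K$ denotes constants depending only on $N$, $n$ and $I$. Constants $C$ may also depend on $H$, $U$ and $s$, but never on the large parameter $\gamma$. The letter $\kappa$, with or without an index, denotes a smooth coefficient that is independent of $\gamma$ and depends only on $r$ outside a compact set of $(s,y)$.

Put $\Lambda_0=\gamma+\pa_s$, and let $\langle D\rangle^2=\gamma^2-\pa_s^2-\pa_y^2$. The \emph{isotropic} norms are $[f]_\nu=\nrm{\langle D\rangle^\nu f}$.

\begin{proposition}\label{prop:carl}
Let $\e$ be small, depending only on $N$, $n$ and $I$. Let $V$ be a smooth, compactly supported solution of \eqref{lin}, with $Z_n\equiv0$ if $n\ge1$. Then, for all large $\gamma$,
\[
\gamma\,[e^{-\gamma s}V]_{-1/2}\le C\mathbf F,\qquad
\mathbf F:=\sum_{i\le2}[e^{-\gamma s}\pa_r^iF]_{-1/2}+[e^{-\gamma s}G]_{-1/2}.
\]
\end{proposition}

The proof needs a calculus along the flow. Conjugation by $e^{-\gamma s}$ turns $\pa_t$ into $s_t\Lambda_0$, and $\pa_x$ into $\pa_y+s_x\Lambda_0$. Put
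\[
\omega=s_t+Us_x,\qquad \tU=U/\omega,\qquad
\Lambda=\gamma+\pa_s+\tU\pa_y+\tfrac12\tU_y .
\]
Then $|\omega-1|+|\tU|+|\tU_r|\le K\e$. After conjugation,
\begin{equation}\label{ops}
\pa_t+U\pa_x=\omega\Lambda+\kappa,\qquad
\pa_x=\mu\pa_y+s_x\Lambda+\kappa,\qquad \mu:=s_t/\omega .
\end{equation}

Let $Y(s,\xi,r)$ solve $Y_s=\tU(s,Y,r)$, with $Y=\xi$ for very negative $s$. The unitary map $f\mapsto Y_\xi^{1/2}f(s,Y,r)$ transforms $\Lambda$ into $\gamma+\pa_s$. Functions of $\Lambda$ thus become Fourier multipliers in $s$, expressed through $\lambda=\gamma+i\tau$. We set
\[
\nrm f_\nu=\nrm{|\Lambda|^\nu f},\qquad M=\Lambda|\Lambda|^{-1},\qquad M_1=\gamma M|\Lambda|^{-2}.
\]
Note that $\nrm f_{\nu-1}\le\gamma^{-1}\nrm f_\nu$. We write $\cO_l$ for any operator bounded from $\nrm\cdot_\nu$ to $\nrm\cdot_{\nu-l}$ for $|\nu|\le4$, uniformly in $\gamma\ge1$.

\begin{lemma}\label{lem:comm}
Let $a(\tau)$ satisfy $|\pa_\tau^ia|\le C|\lambda|^{l-i}$ for $i\le2$. Then $[a(\Lambda),\kappa]=\cO_{l-1}$. In particular,
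\begin{equation}\label{mult}
\nrm{\kappa f}_\nu\le\nrm\kappa_{L^\infty}\nrm f_\nu+C\nrm f_{\nu-1}.
\end{equation}
Moreover,
\begin{gather}
[\pa_y,a(\Lambda)]=\cO_{l-1}\pa_y+\cO_{l-1},\label{cy}\\
[\pa_r,M]=M_1\tU_r\pa_y+\cO_{-2}\pa_y+\cO_{-1}.\label{cr}
\end{gather}
\end{lemma}

\begin{proof}
We work in the variables $(s,\xi,r)$. Let $\theta$ be a bounded function of $s$ with $\theta'\in C_c^\infty$, uniformly in $(\xi,r)$. The Fourier kernel of $[a(\Lambda),\theta]$ is
\[
\frac1{2\pi}\,\widehat{\theta'}(\tau-\tau')\,\frac{a(\tau)-a(\tau')}{i(\tau-\tau')}.
\]
We use Taylor's formula, the bound $|\lambda(\tau)|\le(1+|\tau-\tau'|)|\lambda(\tau')|$, and Young's inequality. They show that this commutator is $\cO_{l-1}$, and more precisely that
\[
[a(\Lambda),\theta]=\theta'a_1(\Lambda)+\cO_{l-2},\qquad a_1=-i\pa_\tau a .
\]
Taking $a=|\lambda|^\nu$ gives \eqref{mult}. For $a=\lambda/|\lambda|$ we find $a_1=\gamma\lambda/|\lambda|^3$. This is the symbol of $M_1$, and it has order $-1$.

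In the new variables, $\pa_y$ becomes $Y_\xi^{-1}\pa_\xi$, and $\pa_r$ becomes $\pa_r-(Y_r/Y_\xi)\pa_\xi$, up to multiplication by functions such as $\theta$. The new derivatives $\pa_\xi$ and $\pa_r$ commute with $a(\Lambda)$. This gives \eqref{cy}. It also gives \eqref{cr}, because $\pa_s(Y_r/Y_\xi)=\tU_r/Y_\xi$.
\end{proof}

The same kernel argument in the variables $(s,y)$ gives the analogous commutator bounds for the isotropic norms, including \eqref{mult}. We use them freely.

For $\zeta$ vanishing at $r=0,1$, define
\[
\tn\zeta^2=\nrm{\zeta_r}_{1/2}^2+\nrm{\zeta_y}_{-1/2}^2+\nrm\zeta_{1/2}^2 .
\]
Lemma \ref{lem:comm} gives $\tn{M\zeta}\le C\tn\zeta$. Let $\Pi_J$ be the orthogonal projection of $L^2(N^2dr)$ onto the span of $e_1,\dots,e_J$.

\begin{lemma}\label{lem:norms}
Let $0<\delta\le1$ and $|\tU|\le\delta/2$. For large $\gamma$ we have $[\zeta]_{1/2}\le K\tn\zeta$ and
\[
\nrm\zeta_{1/2}\le K\big(\delta^{1/2}+\delta^{-1/2}c_{J+1}\big)\tn\zeta+K[\Pi_J\zeta]_{1/2}.
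\]
\end{lemma}

\begin{proof}
Clearly $\nrm f_1\le K[f]_1$. By interpolation and duality,
\[
\nrm f_{1/2}\le K[f]_{1/2},\qquad [f]_{-1/2}\le K\nrm f_{-1/2}.
\]
Let $(\tau,\varkappa)$ now be dual to $(s,y)$. Choose a smooth Fourier multiplier $0\le\chi\le1$, homogeneous of degree zero in $(\gamma,\tau,\varkappa)$. We take $\chi=1$ where $|\gamma+i\tau|\le\delta|\varkappa|$, and $\chi=0$ where $|\gamma+i\tau|\ge2\delta|\varkappa|$. We claim that
\begin{equation}\label{three}
\nrm{\chi f}_{1/2}\le K\delta^{1/2}[f]_{1/2},\qquad
[\chi f]_{1/2}\le K\nrm{f_y}_{-1/2},\qquad
[(1-\chi)f]_{1/2}\le K\delta^{-1/2}\nrm f_{1/2}.
\end{equation}
The first bound follows by interpolation from $\nrm{\Lambda\chi f}\le(3\delta+C\gamma^{-1})[f]_1$. The second follows from $[\chi f]_{1/2}\le K[f_y]_{-1/2}$.

For the third, put $g=(1-\chi)f$. Then $\nrm{g_y}\le\delta^{-1}\nrm{\Lambda_0g}$, so $\nrm{\Lambda_0g}\le2\nrm{\Lambda g}+C\nrm g$. The commutator $[\Lambda,\chi]$ is bounded on $L^2$, uniformly in $\gamma$. Hence $[g]_1\le K\delta^{-1}\nrm f_1$ for large $\gamma$, and we interpolate again.

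The last two bounds in \eqref{three}, used with $\delta=1$, give $[\zeta]_{1/2}\le K\tn\zeta$. Next, split
\[
\zeta=\chi\zeta+(1-\chi)\Pi_J\zeta+(1-\chi)(1-\Pi_J)\zeta .
\]
The first piece is handled by the first bound in \eqref{three}. The Poincar\'e inequality $\nrm{N(1-\Pi_J)g}\le c_{J+1}\nrm{g_r}$ bounds the isotropic norm of the last piece by $Kc_{J+1}[(1-\chi)\zeta_r]_{1/2}$. The third bound in \eqref{three} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:carl}]
We multiply $V$, $F$, $G$ and $Z_j$ by $e^{-\gamma s}$ without changing notation. Accordingly, $\pa_t$ and $\pa_x$ acting on them stand for the conjugated operators.

\medskip\noindent\textit{(i) reduction to a scalar equation}

\smallskip\noindent
Write the one-form $\dot\eta\,dx-\dot m\,dt$ as $\varpi_1ds+\varpi_2dy$. The pair $\varpi$ is obtained from $V$ by a matrix independent of $r$, which is bounded by $K$ together with its inverse. The first equation of \eqref{lin} becomes
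\[
\Lambda_0\varpi_2-\pa_y\varpi_1=F/s_t .
\]
A particular solution is $\varpi^1=(\pa_y,\Lambda_0^*)\langle D\rangle^{-2}(F/s_t)$. Therefore $\varpi-\varpi^1=-(\Lambda_0\zeta,\pa_y\zeta)$, where $\zeta=-\Lambda_0^{-1}(\varpi_1-\varpi_1^1)$. The function $\zeta$ belongs to every Sobolev space and vanishes at $r=0,1$. In the original components,
\begin{equation}\label{hodge}
V=(-\pa_x\zeta,\pa_t\zeta)+V^1,\qquad \sum_{i\le2}[\pa_r^iV^1]_{1/2}\le C\mathbf F .
\end{equation}
Insert this into the second equation of \eqref{lin} and use \eqref{ops}. With $A=\omega^2/H$, we obtain
\begin{equation}\label{scalar}
\pa_r\big(A\Lambda^2\zeta_r+\kappa_1\Lambda\zeta_r+\kappa_2\zeta_r\big)
+N^2\big(\mu^2\pa_y^2+2\mu s_x\Lambda\pa_y+s_x^2\Lambda^2\big)\zeta
+\kappa_3\zeta_y+\kappa_4\Lambda\zeta+\kappa_5\zeta=\tilde G,
\end{equation}
where $[\tilde G]_{-1/2}\le C\mathbf F$.

\medskip\noindent\textit{(ii) the cancellation}

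\smallskip\noindent
We pair \eqref{scalar} with $-M\zeta$, which also vanishes at $r=0,1$. The symbol $\cong$ denotes equality up to an error of at most $C\tn\zeta^2$. The terms with $\kappa_1,\dots,\kappa_5$ are $\cong0$. For real $g$, the symbols give
\begin{equation}\label{ident}
\ip{\Lambda^2g}{Mg}=\gamma\nrm g_{1/2}^2,\qquad
\ip g{Mg}=\gamma\nrm g_{-1/2}^2,\qquad \Lambda^*M=|\Lambda| .
\end{equation}

For the first term, \eqref{cr} and Lemma \ref{lem:comm} yield
\[
\ip{A\Lambda^2\zeta_r}{\pa_rM\zeta}\cong\gamma\nrm{A^{1/2}\zeta_r}_{1/2}^2+\ip{A\Lambda^2\zeta_r}{M_1\tU_r\zeta_y}.
\]
Since $|M_1|=\gamma|\Lambda|^{-2}$, inequality \eqref{mult} bounds the last pairing by
\[
\gamma\nrm{A\Lambda^2\zeta_r}_{-3/2}\nrm{\tU_r\zeta_y}_{-1/2}\le(K\e\gamma+C)\tn\zeta^2 .
\]
Next, by \eqref{cy} and \eqref{ident},
\[
-\ip{N^2\mu^2\zeta_{yy}}{M\zeta}\cong\gamma\nrm{N\mu\zeta_y}_{-1/2}^2,\qquad
-\ip{N^2s_x^2\Lambda^2\zeta}{M\zeta}\cong-\gamma\nrm{Ns_x\zeta}_{1/2}^2 .
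\]
The mixed term appears to be one order too high, but it cancels. Indeed, with $\kappa=2N^2\mu s_x$ and $\zeta^\sharp=|\Lambda|^{1/2}\zeta$,
\[
\ip{\kappa\Lambda\zeta_y}{M\zeta}\cong\ip{\kappa\zeta_y}{|\Lambda|\zeta}
\cong\ip{\kappa\pa_y\zeta^\sharp}{\zeta^\sharp}=-\tfrac12\ip{\kappa_y\zeta^\sharp}{\zeta^\sharp}\cong0 .
\]
Finally, Lemma \ref{lem:norms} gives
\[
|\ip{\tilde G}{M\zeta}|\le[\tilde G]_{-1/2}[M\zeta]_{1/2}\le C\mathbf F\tn\zeta .
\]
The coefficients $A$ and $N\mu$ are bounded below by $K^{-1}$. Collecting these estimates, we get
\[
\gamma\tn\zeta^2\le K\gamma\nrm\zeta_{1/2}^2+(K\e\gamma+C)\tn\zeta^2+C\mathbf F\tn\zeta .
\]
For small $\e$ and large $\gamma$, it follows that $\tn\zeta\le K\nrm\zeta_{1/2}+C\gamma^{-1}\mathbf F$.

\medskip\noindent\textit{(iii) reduction to finitely many modes}

\smallskip\noindent
In Lemma \ref{lem:norms}, choose first $\delta$ small and then $J$ large, both depending only on $K$. Take $\e$ small accordingly. After absorbing the multiple of $\tn\zeta$, we have
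\[
[\zeta]_{1/2}\le K\tn\zeta\le K[\Pi_J\zeta]_{1/2}+C\gamma^{-1}\mathbf F .
\]
The projection $\Pi_J$ commutes with the passage from $V$ to $\varpi$. So \eqref{hodge} turns this into
\[
[V]_{-1/2}\le K[\Pi_JV]_{-1/2}+C\gamma^{-1}\mathbf F .
\]
The main terms in \eqref{Z0} for $j$ and $-j$ determine the $j$-th coefficients of $\dot\eta$ and $\dot m$. The remainders are at most $(K\e+C\gamma^{-1})[V]_{-1/2}$. Decreasing $\e$ once more, we obtain
\begin{equation}\label{finite}
[V]_{-1/2}\le K\sum_{0<|j|\le J}[Z_j]_{-1/2}+C\gamma^{-1}\mathbf F .
\end{equation}

\medskip\noindent\textit{(iv) the remaining modes}

\smallskip\noindent
Let $0<|j|\le J$ and $j\ne n$. The left side of \eqref{Zeq} has the form
\[
(s_t+cs_x)(\Lambda_0+\kappa_1\pa_y)Z_j+\kappa_2Z_j .
\]
By \eqref{nonchar}, $s_t+cs_x$ stays away from zero when $\e$ is small. Divide by it and pair with $\langle D\rangle^{-1}Z_j$. This gives, for large $\gamma$,
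\[
\gamma[Z_j]_{-1/2}\le C\big([V]_{-1/2}+\mathbf F\big).
\]
The mode $j=n$ contributes nothing, by assumption. Substituting into \eqref{finite} proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:UC}]
Take $P=0$ and a small $\rho>0$. Put $s=s^0+t^2+x^2$ on the disc of radius $2\rho$. Outside this disc, cut off $s-(t-\beta x)$ and $(H-1,U)$ at scale $\rho$. For small $\rho$, this produces the global setting above.

Let $\varrho(t,x)$ be supported in that disc and equal to $1$ on the disc of radius $\rho$. Then $\varrho V$ solves \eqref{lin} and keeps the property $Z_n\equiv0$. Its source has two parts.

The first part is $(F^0,G^0)\int k\cdot\varrho V\,dr$. It contributes at most $C[e^{-\gamma s}\varrho V]_{-1/2}$ to $\mathbf F$, and is absorbed. The second part contains derivatives of $\varrho$. It is supported in $\{s\ge\rho^2\}$, because $s^0\ge0$ on the support of $V$. Hence
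\[
[e^{-\gamma s}\varrho V]_{-1/2}\le Ce^{-\gamma\rho^2}.
\]
For a test function $\phi$ supported in $\{s<\rho^2/2\}$, we conclude that
\[
|\ip{\varrho V}\phi|\le Ce^{-\gamma\rho^2}[e^{\gamma s}\phi]_{1/2}\to0\qquad\text{as }\gamma\to\infty .
\]
Thus $V=0$ near $P$.
\end{proof}

\section{Confinement of global solutions}\label{sec:conf}

We first record two consequences of Proposition \ref{prop:UC}.

\begin{lemma}[Finite speed]\label{lem:speed}
For each $c>c_1$ there is $\e>0$ with the following property. Consider a stably stratified solution defined on a neighborhood of $[0,T]$ in time, for which $(h,v)$ has size less than $\e$. Any other solution with the same data on $\{|x-x_0|<L\}$ agrees with it on $\{|x-x_0|<L-ct,\ t<T\}$, as long as it exists.

In particular, a solution with data in $\mathcal D_R$ is at rest for $|x|\ge R+c_1t$.
\end{lemma}

\begin{proof}
By \eqref{PE}--\eqref{BC}, we have $w=-\int_0^zu_x$ and $\pa_x\int_0^1(u^2+p)\,dz=0$. So all time derivatives at $t=0$ are determined by the data, locally in $x$. On $\{|x-x_0|<L\}$, we may therefore extend the second solution smoothly to $t<0$ by the first.

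Suppose that the support of the difference contains a point $Q$ of the cone. For small $\delta$, the function
\[
s^0=t+c^{-1}\big((x-x_Q)^2+\delta^2\big)^{1/2}
\]
attains its minimum over this support at some point $P$. The two states coincide at $P$. Near $P$, both solutions are therefore stably stratified, and the averages $(H,U)$ have small size. Proposition \ref{prop:UC}, with $n=0$ and $I=[-1/c,1/c]$, shows that $P$ is not in the support. This is a contradiction.
\end{proof}

The proofs of Proposition \ref{prop:UC} and Lemma \ref{lem:speed} use only finitely many derivatives. Hence there is an integer $k_0$ such that Lemma \ref{lem:speed}, with $c=2c_1$, holds for solutions of class $C^{k_0}$.

\begin{lemma}[Continuation of simple waves]\label{lem:cont}
For each $n\ge1$ there are $\alpha_n>0$ and an interval $I_n$ around $1/c_n$ with the following property. Let $t_P>0$, $s^0(P)=0$ and $ds^0(P)=dt-\beta\,dx$ with $\beta\in I_n$. If a solution is an $n$-wave with $|\alpha|\le\alpha_n$ on $\{s^0<0\}$ near $P$, then it is an $n$-wave near $P$.
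\end{lemma}

\begin{proof}
Choose $I_n$ satisfying \eqref{nonchar}. By continuity, the solution is stably stratified and of small size near $P$.

Given a state of small size and a small number $\alpha$, let $V$ be the state minus $S_n(\alpha)$. Form $Z_n$ using the averages $(H,U)$ of these two states. At rest and at $\alpha=0$,
\[
\pa_\alpha Z_n=-2c_n\int(e_n')^2\,dr\neq0 .
\]
So the equation $Z_n=0$ determines $\alpha$ as a smooth function of the state. When the state is $S_n(\alpha')$, it returns $\alpha'$. Applying this to the solution, we obtain a smooth $\alpha(t,x)$ near $P$ such that $Z_n\equiv0$, and $V=0$ on $\{s^0<0\}$.

By \eqref{res}, $V$ solves \eqref{lin} with
\[
(F,G)=-\vartheta\,(\pa_\alpha\eta,\pa_r\pa_\alpha v),\qquad \vartheta=\alpha_t+\sigma_n(\alpha)\alpha_x .
\]
Since $Z_n\equiv0$, equation \eqref{Zeq} reads
\[
\vartheta\int_0^1(f\,\pa_\alpha h+e_r\,\pa_\alpha v)\,dr=\int_0^1k_n\cdot V\,dr .
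\]
The integral on the left is close to $2c_n\int(e_n')^2$. Thus $(F,G)$ has the form required in Proposition \ref{prop:UC}, and $V=0$ near $P$.
\end{proof}

We also need the energy. Extend $B^{-1}$ smoothly to $\R$ with positive derivative, and let $\Phi$ be a primitive of it. Put
\[
E_u=\frac12\iint u^2\,dz\,dx,\qquad
E_b=\iint\big(\Phi(b)-\Phi(B)-z(b-B)\big)\,dz\,dx .
\]
By convexity, the integrand of $E_b$ is nonnegative, and it vanishes only where $b=B$.

\begin{lemma}\label{lem:energy}
For data in $\mathcal D_R$, the quantities
\[
\iint(b-B),\qquad E_0=E_u-\iint z(b-B),\qquad E=E_u+E_b
\]
are conserved. If $b_z>0$, then $E_u=\frac12\iint hv^2$ and $E_b=\frac12\iint N^2\eta^2$.
\end{lemma}

\begin{proof}
The disturbance has compact support by Lemma \ref{lem:speed}. Both $E_u$ and $\iint z(b-B)$ have time derivative $\iint wb$. Since $b$ is transported by an incompressible flow, $\iint(b-B)$ and $\iint(\Phi(b)-\Phi(B))$ are constant.

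If $b_z>0$, substitute $z=r+\eta$ and integrate by parts. This gives
\begin{equation}\label{moments}
\int_0^1(b-B)\,dz=-\int_0^1N^2\eta\,dr,\qquad
\int_0^1z(b-B)\,dz=-\int_0^1N^2\big(r\eta+\tfrac12\eta^2\big)dr ,
\end{equation}
and likewise $\int(\Phi(b)-\Phi(B))\,dz=-\int rN^2\eta\,dr$. The formula for $E_b$ follows.
\end{proof}

\begin{theorem}\label{thm:conf}
Suppose that the modes $1,\dots,n$ are nondegenerate. Then every global solution with data in $\mathcal D_R$ is at rest for $|x|\ge R+c_{n+1}t$.
\end{theorem}

\begin{proof}
Let $\Sigma\subset[0,\infty)\times\R$ be the support of the disturbance. By reflection it suffices to treat the right side. By Lemma \ref{lem:speed} and induction, we may assume that $\Sigma\subset\{x\le R+c_nt\}$.

\medskip\noindent\textit{(i) a family of curves}

\smallskip\noindent
Given $0<a_-<a_+$, put
\[
\mathcal W=\{t\ge0,\ x>R+a_-t\},\qquad g(\theta)=(a_+-a_-)\log(1+e^\theta).
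\]
Define a smooth function $\phi$ on $\mathcal W$ by $x=R+a_-t+g(t-\phi)$. Its differential is a positive multiple of $dt-\beta\,dx$, where $1/\beta=a_-+g'\in(a_-,a_+)$. So $\phi$ decreases along lines of speed greater than $a_+$, and increases along lines of speed less than $a_-$.

If $a<a_+$, the sets $\mathcal W\cap\{\phi\le\phi_0\}\cap\{x\le R+at\}$ are compact and do not meet $\{t=0\}$. Hence $\phi$ attains its minimum, at a positive time, on every nonempty relatively closed subset of $\mathcal W\cap\{x\le R+at\}$.

\medskip\noindent\textit{(ii) the front is a simple wave}

\smallskip\noindent
The function $\sigma_n$ is analytic and not constant. After decreasing $\alpha_n$, we have $\sigma_n(\alpha)\ne c_n$ for $0<|\alpha|\le\alpha_n$. Choose $c_{n+1}<a_-<c_n<a_+$ so close to $c_n$ that $1/a_\pm\in I_n$ and\begin{equation}\label{trap}
|\alpha|\le\alpha_n,\quad a_-\le\sigma_n(\alpha)\le a_+\quad\Longrightarrow\quad|\alpha|\le\alpha_n/2 .
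\end{equation}
Let $\mathcal G$ be the set of points near which the solution is an $n$-wave with $|\alpha|<\alpha_n$. It is open and contains $\{x>R+c_nt\}$, where $\alpha=0$.

We claim that if $\mathcal R=\mathcal W\cap\{\phi<\phi_0\}$ is contained in $\mathcal G$, then $a_-\le\sigma_n(\alpha)\le a_+$ on $\mathcal R$. Indeed, a characteristic of speed greater than $a_+$ stays in $\mathcal R$ forward in time, and enters $\{x>R+c_nt\}$. A characteristic of speed less than $a_-$ stays in $\mathcal R$ backward in time, and reaches $t=0$ at a point $x>R$. In both cases it carries $\alpha=0$, so its speed is $c_n$. This is a contradiction.

Suppose now that $\mathcal W\setminus\mathcal G$ is not empty. Let $P$ minimize $\phi$ on it. By the claim and \eqref{trap}, the solution is an $n$-wave with $|\alpha|\le\alpha_n/2$ on $\{\phi<\phi(P)\}$. Lemma \ref{lem:cont} then gives $P\in\mathcal G$, which is impossible. Thus $\mathcal W\subset\mathcal G$, and $\sigma_n(\alpha)\ge a_-$ on $\mathcal W$.

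\medskip\noindent\textit{(iii) the simple wave is trivial}

\smallskip\noindent
Since $\sigma_n(\alpha)\ge a_-$, all characteristics stay in $\mathcal W$ forward in time. Two with different speeds carry different values of $\alpha$, so they cannot meet. Hence $\sigma_n(\alpha(t,x))$ is nondecreasing in $x$. It equals $c_n$ for large $x$.

If $\alpha\not\equiv0$, there are therefore two characteristics with speeds $\sigma'<\sigma''<c_n$. Between them, $\sigma'\le\sigma_n(\alpha)\le\sigma''$. So $|\alpha|$ is bounded below there, and so is the energy per unit length. The distance between the two lines grows linearly in time, which contradicts Lemma \ref{lem:energy}. We conclude that $\Sigma\subset\{x\le R+at\}$ for some $a\in(c_{n+1},c_n)$.

\medskip\noindent\textit{(iv) crossing the spectral gap}

\smallskip\noindent
Use step (i) again, now with $a_-=c_{n+1}$ and $a<a_+<c_n$. If $\Sigma$ meets $\mathcal W$, let $P$ minimize $\phi$ on $\Sigma\cap\mathcal W$. The state at $P$ is the state of rest. The level curve of $\phi$ through $P$ has speed in $(c_{n+1},c_n)$, so it is not characteristic. Proposition \ref{prop:UC}, with no mode exempted, gives $P\notin\Sigma$. This contradiction shows that $\Sigma\subset\{x\le R+c_{n+1}t\}$.
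\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part 1 follows from Theorem \ref{thm:conf}, since $c_n\to0$. If $\sigma_n\equiv c_n$, then $S_n(\alpha_0(x-c_nt))$ is a global solution for every small $\alpha_0\in C_c^\infty(\R)$. This is part 2. Genericity is Lemma \ref{lem:generic}.

For constant $N$, put $c=N/\pi$ and $\Theta=\alpha_0(x-ct)\sin\pi z$. Then
\[
u=c\Theta_z,\qquad w=-c\Theta_x,\qquad b=B-N^2\Theta
\]
is an exact solution, as in Long's model \cite{Long}. It is global and not confined. By part 1, some mode is degenerate.
\end{proof}

\section{Finite-time singularity formation}\label{sec:sing}

\subsection{Generic data}

\begin{theorem}\label{thm:gen}
If the first mode is nondegenerate, the data admitting a global solution form a meagre subset of $\mathcal D_R$.
\end{theorem}

\begin{proof}
For $L\in\mathbb N$, let $\mathcal A_L$ be the set of data having a solution on $[0,1]$ with two properties: it is at rest for $|x|\ge R+c_2t$, and its $C^{k_0+1}$ norm in space and time is at most $L$. By Theorem \ref{thm:conf}, every datum with a global solution lies in some $\mathcal A_L$. By the Arzel\`a--Ascoli theorem, every datum in $\overline{\mathcal A_L}$ has a $C^{k_0}$ solution on $[0,1]$ that is at rest for $|x|\ge R+c_2t$. We show that $\overline{\mathcal A_L}$ has empty interior.

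A datum in $\mathcal D_R$ is flat at $x=\pm R$. It can thus be approximated by data in $\mathcal D_{R'}$ with $R'<R$. Into such a datum, insert $S_1(\alpha_0)$, where $\alpha_0\not\equiv0$ is supported in $(R-\ell,R)$. We first take $\ell$ small, and then $\alpha_0$ as small as we like in $C^\infty$.

By Lemma \ref{lem:speed}, any $C^{k_0}$ solution coincides with the corresponding $1$-wave on $\{x>R'+2c_1t,\ t<1\}$. The characteristics of this wave have speeds at least $(c_1+c_2)/2$. At time $4\ell/(c_1-c_2)$, those issuing from the support of $\alpha_0$ are still in this region, and they lie in $\{x>R+c_2t\}$. So the modified datum is not in $\overline{\mathcal A_L}$.
\end{proof}

\subsection{An explicit criterion}

Wherever isopycnal coordinates are valid, \eqref{iso1} implies the conservation of pseudomomentum:
\begin{equation}\label{pseudo}
\pa_t\int_0^1\eta_rv\,dr+\pa_x\int_0^1\Big(\big(h-\tfrac12\big)v^2+\tfrac12N^2\eta^2\Big)dr=0 .
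\end{equation}
Indeed, $(\eta_rv)_t=-((h-\frac12)v^2)_x-\eta_r\psi_x$, and $\int\eta_r\psi_x\,dr=\int N^2\eta\eta_x\,dr$.

\begin{theorem}\label{thm:virial}
Suppose that all modes are nondegenerate. Let the data in $\mathcal D_R$ satisfy $\pa_zb_0>0$, and suppose that $\Gamma(r)>2E$ for some $r\in[0,1]$. Then there is no global solution with $b_z>0$. If $r=0$ or $r=1$, there is no global solution at all.
\end{theorem}

\begin{proof}
A global solution is at rest for $|x|\ge R$, by Theorem \ref{main1}. Assume first that $b_z>0$, and put
\[
W(t)=\int xv(t,x,r)\,dx .
\]
Integrate the second equation of \eqref{iso1} in $r$ and add \eqref{pseudo}. Since $\int hv\,dr=0$, the time derivatives cancel. After normalizing $\psi$ to vanish for $|x|\ge R$, we find
\[
\int_0^1\psi\,dr=-\int_0^1\big(hv^2+\tfrac12N^2\eta^2\big)\,dr .
\]
Together with $\psi_r=-N^2\eta$, this gives
\[
\psi(r)=\int_0^1(\mathbf 1_{r'>r}-r')N^2\eta\,dr'-\int_0^1\big(hv^2+\tfrac12N^2\eta^2\big)\,dr' .
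\]
By \eqref{iso2}, $\int\eta\,dx$ is conserved for each $r'$. Hence
\[
W'=\int\big(\tfrac12v^2+\psi\big)\,dx=\frac12\int v^2\,dx+\Gamma(r)-2E_u-E_b .
\]
The Cauchy--Schwarz inequality on $[-R,R]$ now yields
\begin{equation}\label{ric}
W'\ge\frac{3}{4R^3}W^2+\Gamma(r)-2E .
\end{equation}
Since $\Gamma(r)-2E>0$, $W$ blows up in finite time, whatever its initial value. This is a contradiction.

For $r=1$ we can dispense with isopycnal coordinates at positive times. Put $W=\int xu(t,x,1)\,dx$. The identity $\pa_x\int(u^2+p)\,dz=0$ shows that the pressure disturbance on the lid is $\int(z(b-B)-u^2)\,dz$. Hence
\[
W'=\frac12\int u(t,x,1)^2\,dx-E_0-E_u .
\]
By \eqref{moments} at $t=0$, we have $E_0=E-\Gamma(1)$. Since $E_u\le E$, inequality \eqref{ric} holds again.

On the bottom, the pressure disturbance has the extra term $-\int(b-B)\,dz$. Its integral in $x$ is conserved and equals $\Gamma(0)-\Gamma(1)$. So \eqref{ric} also holds for $r=0$.
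\end{proof}

\subsection{Arbitrary nontrivial data}

\begin{theorem}\label{thm:all}
Suppose that all modes are nondegenerate. A global solution with data in $\mathcal D_R$ and $\sup_t\nrm{(u,b)(t)}_{C^2}<\infty$ is the state of rest.
\end{theorem}

\begin{proof}
The solution is at rest for $|x|\ge R$. By the equations and the $C^2$ bound, $(u,b)$ is uniformly Lipschitz in $(t,x,z)$. Let $X$ be the set of $x_0$ such that $(u,b-B)\to0$ uniformly on $\{x\ge x_0\}$ as $t\to\infty$. Then $R\in X$.

Let $x_0\in X$. By interpolation, the convergence holds in $C^1$ on $\{x\ge x_0\}$. Hence there is $\delta>0$, depending only on $N$ and the $C^2$ bound, with the following property. For $x\ge x_0-\delta$ and all large $t$, isopycnal coordinates are valid and $3/4\le h\le 2$.

In this region, the flux in \eqref{pseudo} controls $\int(u^2+(b-B)^2)\,dz$, and the density $\int\eta_rv\,dr$ is bounded. Integrating \eqref{pseudo} over $(x,R)\times(t_1,t_2)$ bounds the time integral of the flux at $x$, uniformly in $t_2$. Therefore $(u,b-B)$ is square integrable over $\{t>0,\ x>x_0-\delta\}$. Being uniformly Lipschitz, it tends to zero there, so $x_0-\delta\in X$.

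After finitely many steps, $-R\in X$. Then the conserved energy $E$ is zero, and the fluid is at rest.
\end{proof}

\subsection{Shock formation}

\begin{theorem}\label{thm:shock}
Let the $n$-th mode be nondegenerate, and let $\alpha_0\in C_c^\infty(\R)$ be nonzero, with $\nrm{\alpha_0}_{L^\infty}$ small. Then
\[
T_*=\Big(\max_x\big(-\pa_x\sigma_n(\alpha_0)\big)\Big)^{-1}
\]
is finite, and the datum $S_n(\alpha_0)$ has a unique solution on $[0,T_*)$. On this time interval,
\[
b_z\ge\tfrac12\min N^2,\qquad |u|+|u_z|\le C\nrm{\alpha_0}_{L^\infty}.
\]
Moreover, the sup norms of $w$, $u_x$ and $b_x$ are bounded below by a positive multiple of $(T_*-t)^{-1}$.
\end{theorem}

\begin{proof}
The function $\sigma_n(\alpha_0)-c_n$ is compactly supported and nonzero, so $T_*$ is finite. For $0\le t<T_*$, and also for small negative $t$, define $\alpha$ by
\[
\alpha\big(t,x+t\sigma_n(\alpha_0(x))\big)=\alpha_0(x).
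\]
By \eqref{res}, $S_n(\alpha)$ solves \eqref{iso2}. Since $h>0$, it gives a solution of \eqref{PE}--\eqref{BC} with $w=\eta_t+v\eta_x$. Uniqueness follows from Lemma \ref{lem:speed}. The bounds on $b_z$, $u$ and $u_z$ hold because the state stays on the curve $S_n$, with $|\alpha|\le\nrm{\alpha_0}_{L^\infty}$.

On the characteristic from the maximum point, $\alpha_x=\alpha_0'/(1-t/T_*)$ with $\alpha_0'\ne0$. The lower bounds follow from
\[
w=(v-\sigma_n)\,e\,\alpha_x,\qquad b_x=-b_z\,e\,\alpha_x,\qquad w=-\int_0^zu_x\,dz' . \qedhere
\]
\end{proof}

Theorems \ref{thm:gen}--\ref{thm:shock}, together with Lemma \ref{lem:generic}, prove Theorem \ref{main2}.

\section{Conclusion}

Stable stratification does not prevent singularities in the inviscid primitive equations, however small the disturbance and however large the Richardson number. Unless some mode carries exact travelling waves, a global smooth solution cannot spread at all. Generic data, and all data satisfying the explicit criterion on the top or bottom boundary, then admit no global smooth solution. Since two-dimensional flows solve the non-rotating three-dimensional equations, Theorem \ref{thm:shock} also gives singular solutions in three dimensions.

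Three questions remain. We have not excluded exceptional global solutions that stay confined while their $C^2$ norm is unbounded. The argument by contradiction gives no bound on the life-span in Theorems \ref{thm:gen} and \ref{thm:virial}. Finally, with rotation or with two horizontal variables, the front is no longer an exact simple wave, and our confinement argument does not apply.

\end{document}
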